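\documentclass[journal,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vd}{\mathbf{d}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vi}{\mathbf{i}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\valpha}{\boldsymbol{\alpha}}
\newcommand{\vbeta}{\boldsymbol{\beta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rP}{r^{\mathrm{P}}_{\mathrm{lin}}}
\newcommand{\rB}{r^{\mathrm{B}}_{\mathrm{lin}}}
\newcommand{\dP}{\delta_{\mathrm{P}}}
\newcommand{\dB}{\delta_{\mathrm{B}}}
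\newcommand{\dLM}{\delta_{\mathrm{LM}}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Directional Codes and the Redundancy\\ of PIR and Batch Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lifted multiplicity codes give the best known trade-off between the redundancy of a code and the number of disjoint recovering sets of its symbols, and they need very large alphabets to do so. We introduce directional codes. Every point of $\F_q^m$ stores a locally decodable function of the direction, and every line checks the values of these functions at its own direction. If the data at one point is regarded as one symbol, these codes match the rate, distance and availability of lifted multiplicity codes up to constant factors. In addition, each individual field element has almost $q^{m-1}$ disjoint recovering sets.

We obtain binary linear $k$-PIR codes of dimension $n$ with redundancy $\sqrt{n}\,k^{1/2+o(1)}$ for all $k\le n^{1/3}$. The previous bound was $\sqrt n\,k^{0.585}$ over large alphabets, and was much weaker for binary codes. For $k=n^\eps$, our binary codes have a smaller redundancy exponent than lifted multiplicity codes for every $\eps\in(0,1)$ other than $1/2$ and $2/3$. For batch codes we improve the known exponent for every $\eps\in(0,1)$. Finally, for $k\log k=o(\log n)$ we construct nonlinear PIR and batch codes with redundancy $n^{o(1)}$, whereas linear codes need $\Omega(\sqrt n)$.
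\end{abstract}

\section{Introduction}
A code has \emph{availability} $k$ if each of its symbols can be computed from $k$ pairwise disjoint sets of other symbols. This is also called the disjoint repair group property (DRGP)~\cite{FGW,LW}. It is closely related to private information retrieval (PIR) codes~\cite{FVY}, batch codes~\cite{IKOS} and locally correctable codes~\cite{KT}. The central question is how much redundancy such a code needs when it has $n$ information symbols and $k=n^\eps$.

The strongest constructions come from multivariate polynomials. \emph{Lifted Reed-Solomon (RS) codes}~\cite{GKS} consist of the functions on $\F_q^m$ that have low degree on every line, and in characteristic two their rate tends to one. \emph{Multiplicity codes}~\cite{KSY} reach high rate by storing derivatives along with values. The two ideas were combined in~\cite{Wu,LW}.

Holzbaur, Polyanskaya, Polyanskii, Vorobyev and Yaakobi~\cite{HPPVY} analyzed the resulting \emph{lifted multiplicity codes} for any number $m$ of variables. By their main theorem, the code with derivatives of order less than $s$ and degree bound $qs-\rho$ has rate $1-O_m(s^{-1}(q/\rho)^{-\gamma_m})$ and relative distance about $\rho/(qs)$. For $\rho=s$ it has availability $(q/s)^{m-1}$. Here $\gamma_m>0$ is an explicit constant, recalled in Section~\ref{ss:bad}. To our knowledge these are still the best codes over large alphabets. For $k\le\sqrt n$ their redundancy is $O(\sqrt n\,k^{\log 3-1})$, as first shown in~\cite{LW}.

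One symbol of such a code consists of $\binom{s+m-1}{m}$ field elements, and much is lost in passing to a binary code. Wedge-lifted codes~\cite{HKLW} avoid part of this loss for special values of $\eps$. Their authors asked whether, for every $\eps<1/2$, there are binary codes with redundancy $O(\sqrt n\,k^{1-c})$ for some $c>0$.

In the other direction, linear PIR codes with $k\ge3$ need redundancy $\Omega(\sqrt n)$~\cite{RV,Woo}, and systematic linear batch codes need $\Omega(\sqrt{nk})$~\cite{LWbatch}. Whether nonlinear codes can do better than linear ones was asked in~\cite{Ska,HL}.

\subsection{Our contribution}
The simplest case of our construction is the following. Place a block of about $k$ bits at each point of an affine plane of order $Q$. Regard each block as the message of a locally decodable \emph{inner code} of length about $k$, whose codeword is never stored. Give each inner coordinate its own slope, and impose one parity check on that coordinate along each line of that slope.

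Every inner coordinate of a block can now be computed from the other blocks on one line, and distinct coordinates use disjoint sets of blocks. Every bit therefore inherits about $k$ disjoint recovering sets from the inner code. There are about $n=kQ^2$ bits and only about $kQ=\sqrt{nk}$ checks.

To reach larger $k$, we choose an inner code of low degree in the direction. The checks then satisfy many linear relations, as they do in a lifted code. This gives our main result.

\begin{theorem*}[Parameters of directional codes]
Fix integers $m\ge2$ and $u\ge1$. Let $h\ge4$ and $r$ be powers of two, let $q=h^u$, and let $s$ be a power of $h$, with $r<q$ and $rs\le q$. The $[m,s,r,q,h]$ directional code is an explicit linear code over $\F_q$. Its coordinates are grouped into $q^m$ blocks of $\Theta_{m,u}(s^{m-1})$ symbols each.\\
\textbf{Code rate:} The rate is
\[
1-O_{m,u}\left(s^{-1}\Big(\frac{q}{rs}\Big)^{-\gamma_m}\right).
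\]
\textbf{Distance:} Every nonzero codeword is nonzero in more than a fraction $r/(2q)$ of the blocks.\\
\textbf{Availability:} Every symbol has at least $q^{m-1}/h=q^{m-1-1/u}$ disjoint recovering sets. Every whole block has $(q/s)^{m-1}$ disjoint recovering sets.\\
\textbf{Local self-correction:} If at most a fraction $\alpha r/q$ of the blocks is corrupted, then any symbol can be recovered with probability at least $1-8\alpha$ by reading fewer than $qh$ blocks.
\end{theorem*}

To state the consequences, put
\begin{align}
\dP(\eps,m)&=1-\frac{(1-\gamma_m)(m-1-m\eps)}{(m-1)^2}-\frac{\gamma_m\,\eps}{m-1},\label{eq:dP}\\
\dB(\eps,m)&=1-\frac{m-1-m\eps}{m^2-m+1}.\label{eq:dB}
\end{align}

\begin{theorem*}[Redundancy of binary codes]
Fix $0<\eps<1$ and let $k=n^\eps$. Binary linear codes of dimension $n$ and redundancy at most $n^{\delta+o(1)}$ exist for the following $\delta$.\\
\textbf{PIR codes:} $\delta=(1+\eps)/2$ if $\eps\le1/3$, and $\delta=\dP(\eps,m)$ if $m\ge2$ and $\frac{m-1}{2m-1}\le\eps\le\frac{m-1}{m}$.\\
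\textbf{Batch codes:} $\delta=1/2+\eps$ if $\eps\le1/2$, and $\delta=\dB(\eps,m)$ if $m\ge3$ and $\frac{m-2}{2m-1}\le\eps<\frac{m-1}{m}$.
\end{theorem*}

We comment on these statements and on their relation to earlier work.
\begin{itemize}
\item Take $\rho=rs$ in the theorem of~\cite{HPPVY} and regard our blocks as symbols. The two codes then have the same length and availability, and their bounds on redundancy and distance agree up to constant factors. The improvement is that our code also works symbol by symbol over $\F_q$. There, increasing $s$ raises the rate without reducing the availability.

\item Our binary PIR codes have a smaller exponent than the large-alphabet codes of~\cite{LW,HPPVY} for every $\eps\notin\{1/2,2/3\}$. At these two values they tie with lifted RS codes. They also have the DRGP, so they answer the question of~\cite{HKLW} affirmatively. Our batch codes improve the known exponent for every $\eps$. Table~\ref{tab:main} gives some values. Full comparisons are in Sections~\ref{s:pir} and~\ref{s:batch}.

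\item For $k\log k=o(\log n)$, a separate and short argument gives nonlinear binary PIR and batch codes with redundancy $n^{o(1)}$ (Theorem~\ref{th:nonlinear}). This answers the question of~\cite{Ska,HL}.

\item We do not prove that these exponents are optimal. The quantity $\sqrt{nk}$ is known to be a lower bound for systematic linear batch codes, but not for linear PIR codes.

\item Several ingredients are known. In~\cite{KSY}, the directional derivatives at a point are viewed as a Reed-Muller codeword indexed by the direction. Combining local constraints of two kinds goes back to Tanner~\cite{Tan}, and inner codes with locality are used in~\cite{HOW}. With blocks of one symbol, our planar construction is an array code as in~\cite{FVY,AY}. The constant $\gamma_m$ and the count behind it are taken from~\cite{HPPVY}.
\end{itemize}

\begin{table}[t]
\centering
\caption{Redundancy exponents for $k=n^\eps$. The new codes are binary and linear. ``Any'' allows an arbitrary alphabet.}
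\label{tab:main}
\begin{tabular}{c|ccc|cc}
 & \multicolumn{3}{c|}{PIR codes} & \multicolumn{2}{c}{Batch codes}\\
$\eps$ & known, binary & known, any & new & known, any & new\\ \hline
$1/10$ & 0.598 & 0.558 & 0.550 & 0.650 & 0.600\\
$1/4$ & 0.702 & 0.646 & 0.625 & 0.875 & 0.750\\
$1/3$ & 0.778 & 0.695 & 0.667 & 0.917 & 0.833\\
$2/5$ & 0.784 & 0.734 & 0.717 & 0.950 & 0.886\\
$1/2$ & 0.792 & 0.792 & 0.792 & 0.976 & 0.923\\
$3/5$ & 0.940 & 0.923 & 0.914 & 0.989 & 0.952\\
$3/4$ & 0.990 & 0.982 & 0.979 & 0.996 & 0.982
\end{tabular}
\end{table}

\subsection{Outline}
Section~\ref{s:prelim} defines the codes, and Section~\ref{s:analysis} bounds their rate and distance. Sections~\ref{s:pir}, \ref{s:batch} and~\ref{s:lcc} treat PIR codes, batch codes and local correction. Section~\ref{s:nonlinear} contains the nonlinear construction, and Section~\ref{s:conclusion} lists what remains open.

\section{Preliminaries}\label{s:prelim}

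\subsection{Notation}
Logarithms are to base two. We write $[n]=\{1,\dots,n\}$ and $\Z_n=\{0,\dots,n-1\}$. Subscripts in $O(\cdot)$ and $\Theta(\cdot)$ list the parameters on which the implied constants may depend. For a vector $\vd$ of nonnegative integers, $\deg(\vd)$ is the sum of its entries, and $\vb^\vd=\prod_l b_l^{d_l}$, with $0^0=1$. We write $\vi\le_2\vd$ if each binary digit of each $i_l$ is at most the corresponding digit of $d_l$.

Throughout, $q$ is a power of two. By Lucas's theorem, over $\F_q$ we have
\begin{equation}\label{eq:lucas}
(\va+z\vb)^{\vd}=\sum_{\vi\le_2\vd}\va^{\vd-\vi}\,\vb^{\vi}\,z^{\deg(\vi)}.
\end{equation}
We also use that $\sum_{z\in\F_q}z^j=0$ unless $j$ is a positive multiple of $q-1$.

The redundancy of a code is its length minus its dimension. A \emph{recovering set} for a coordinate of a linear code is a set of other coordinates whose values determine it.

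\subsection{Bad monomials}\label{ss:bad}
Let $A_m$ be the $m\times m$ matrix with rows and columns indexed by $\Z_m$ and entries
\[
(A_m)_{j,0}=\sum_{i\ge 2j+1}\binom mi,\qquad (A_m)_{j,i}=\binom{m}{2j+1-i}
\]
for $i\ge1$. Let $\lambda_m$ be its largest eigenvalue, and put $\gamma_m=m-\log\lambda_m$. For example, $\lambda_2=3$ and $\lambda_3=5+\sqrt5$, so that $\gamma_2\approx0.4150$ and $\gamma_3\approx0.1448$. Also $\gamma_4\approx0.0417$.

By \cite[Eq.~(1)]{HPPVY}, $0<\gamma_m\le-\log(1-2^{-m})$. Since $(1-2^{-m})^m>1/2$ for $m\ge2$, it follows that
\begin{equation}\label{eq:gamma}
0<\gamma_m<1/m .
\end{equation}
We need the following count of so-called bad monomials.

\begin{lemma}[{\cite[Corollary~1]{HPPVY}}]\label{lem:bad}
Let $m\ge2$ and let $Q$ be a power of two. The number of $\vd\in\Z_Q^m$ for which some $\vi\le_2\vd$ satisfies $\deg(\vi)\equiv-1\pmod Q$ is $O_m(Q^{\log\lambda_m})$.
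\end{lemma}

\subsection{The inner code}
Let $m\ge2$, let $h\ge4$ be a power of two, and let $q=h^u$ and $s=h^w$ with $u\ge1$ and $0\le w\le u$. We call the elements of $\F_q^{m-1}$ \emph{directions}.

\begin{defn}[Inner code]
The code $W(m,s,q,h)$ is the $\F_q$-span of the functions $\vb\mapsto\vb^\ve$ on $\F_q^{m-1}$, where $\ve\in\Z_s^{m-1}$ and the base-$h$ digits of all the entries of $\ve$ add up to less than $h/2$.
\end{defn}

This is a subcode of a Reed-Muller code over the subfield $\F_h$, with scalars extended to $\F_q$. A \emph{fan at $\vb$} is a set of directions
\[
\{\vb+\tau\vc:\ \tau\in\F_h\setminus\{0\}\},\qquad \vc\in\F_q^{m-1}\setminus\{\mathbf 0\}.
\]
The fans at $\vb$ partition $\F_q^{m-1}\setminus\{\vb\}$, and their number is
\begin{equation}\label{eq:kappa}
\kappa=\frac{q^{m-1}-1}{h-1}\ge\frac{q^{m-1}}{h}.
\end{equation}

\begin{lemma}\label{lem:inner}
Let $W=W(m,s,q,h)$, $S=\dim W$ and $D=w(m-1)$.
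\begin{enumerate}
\item We have $s^{m-1}/(2^D D!)\le S\le s^{m-1}$.
\item For $g\in W$, the map $\tau\mapsto g(\vb+\tau\vc)$ on $\F_h$ is a polynomial of degree less than $h/2$. In particular, $g(\vb)$ is determined by the values of $g$ on any fan at $\vb$.
\item A nonzero $g\in W$ is nonzero at $q^{m-1}/2$ or more directions.
\end{enumerate}
\end{lemma}
\begin{proof}
Monomials with exponents in $\Z_q^{m-1}$ are linearly independent as functions. An admissible $\ve$ is specified by $D$ nonnegative digits with sum at most $h/2-1$. Thus $S=\binom{h/2-1+D}{D}\ge(h/2)^D/D!$, and $h^D=s^{m-1}$. The upper bound on $S$ is clear.

Write $e_l=\sum_i e_{l,i}h^i$ in base $h$. For $\tau\in\F_h$ we have $\tau^h=\tau$, so
\[
(\vb+\tau\vc)^\ve=\prod_{l,i}\big(b_l^{h^i}+\tau c_l^{h^i}\big)^{e_{l,i}}.
\]
This has degree less than $h/2$ in $\tau$. A fan has $h-1\ge h/2$ elements, so the second claim follows by interpolation.

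If $g(\vb)\ne0$, then by the second claim $g$ is nonzero at $h/2$ or more of the $h-1$ elements of each fan at $\vb$. This gives the third claim.
\end{proof}

Fix an \emph{information set} $I$ of $W$, that is, a set of $S$ directions such that $g\mapsto g|_I$ is a bijection from $W$ to $\F_q^I$.

\subsection{Directional codes}
A \emph{line system} on a finite set $X$ of points assigns to every direction $\vb$ a partition $\cL_\vb$ of $X$. Its parts are the \emph{lines of direction $\vb$}, and $L_\vb(x)$ denotes the one containing $x$. The system is \emph{simple} if lines of different directions share at most one point.

\begin{defn}[Directional code]\label{def:dir}
Take an inner code $W$, a line system on $X$, an integer $r\ge1$, and for each line $L$ a linear code $C_L\subseteq\F_q^L$ of minimum distance greater than $r$. Consider the families $(g_x)_{x\in X}\in W^X$ such that
\[
(g_x(\vb))_{x\in L}\in C_L\quad\text{for all $\vb$ and all }L\in\cL_\vb .
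\]
The \emph{directional code} consists of the vectors $(g_x(\vb))_{x\in X,\,\vb\in I}$ obtained from these families. The $S$ symbols with a given $x$ form the \emph{block} $x$.
\end{defn}

The code is linear over $\F_q$ and has length $|X|S$. Only the values $g_x|_I$ are stored, but the block $x$ determines $g_x(\vb)$ for every direction $\vb$. For a set $F$ of directions, put
\[
X(x,F)=\bigcup_{\vb\in F}L_\vb(x)\setminus\{x\}.
\]

\begin{lemma}\label{lem:recover}
Let $x\in X$ and $\vb_0\in I$, and let $F$ be a fan at $\vb_0$.
\begin{enumerate}
\item If $U\subseteq X$ has fewer than $r$ points in $X(x,F)$, then the blocks in $X(x,F)\setminus U$ determine the symbol $g_x(\vb_0)$.
\item If the line system is simple, then the sets $X(x,F)$ for the $\kappa$ fans at $\vb_0$ are pairwise disjoint. Hence every symbol has $\kappa$ disjoint recovering sets.
\end{enumerate}
\end{lemma}
\begin{proof}
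Let $\vb\in F$ and $L=L_\vb(x)$. The given blocks determine the word $(g_y(\vb))_{y\in L}\in C_L$ in all but at most $r$ positions. So they determine the whole word, and in particular $g_x(\vb)$. By Lemma~\ref{lem:inner}, these values for $\vb\in F$ determine $g_x(\vb_0)$.

For the second claim, distinct fans at $\vb_0$ have no direction in common, and lines through $x$ of different directions meet only in $x$. Now apply the first claim with $U=\emptyset$.
\end{proof}

The main theorem concerns the following special case.

\begin{defn}[{$[m,s,r,q,h]$ directional code}]\label{def:affine}
Let $r<q$ be a power of two with $rs\le q$. Take $W=W(m,s,q,h)$ and $X=\F_q\times\F_q^{m-1}$. The lines of direction $\vb$ are the sets $\{(t,\va+t\vb):t\in\F_q\}$ for $\va\in\F_q^{m-1}$. The constraints are
\begin{equation}\label{eq:checks}
\sum_{t\in\F_q}t^{sj}\,g_{(t,\va+t\vb)}(\vb)=0
\end{equation}
for all $j\in\Z_r$ and $\va,\vb\in\F_q^{m-1}$.
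\end{defn}

This line system is simple. The map $t\mapsto t^s$ permutes $\F_q$, so the $r$ checks on a line form a Vandermonde matrix with distinct nodes. They therefore define a code $C_L$ of minimum distance $r+1$.

\section{Analysis of directional codes}\label{s:analysis}
There are $rq^{2m-2}$ checks in~\eqref{eq:checks}, which can be far more than the length of the code. We show that their rank is small. The idea is to split every exponent at the digit $\log s$. The low digits are handled by counting monomials in $\va$ and $\vb$, and the high digits by Lemma~\ref{lem:bad}.

\subsection{Computing the rank of the checks}
For a vector $\vd$ of nonnegative integers, put
\[
\Sigma_r(\vd)=\{j+\deg(\vi):\ j\in\Z_r,\ \vi\le_2\vd\}.
\]

\begin{lemma}\label{lem:sums}
For powers of two $r\le Q$,
\[
\sum_{\vd\in\Z_Q^{m-1}}|\Sigma_r(\vd)|=O_m\big(r^m(Q/r)^{\log\lambda_m}\big).
\]
\end{lemma}
\begin{proof}
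First let $r=1$. Given $\vd$ and $\xi=\deg(\vi)$ with $\vi\le_2\vd$, choose $d_0\in\Z_Q$ with $d_0+\xi\equiv-1\pmod Q$. Since $(d_0,\vi)\le_2(d_0,\vd)$, the vector $(d_0,\vd)$ is counted in Lemma~\ref{lem:bad}. As $0\le\xi<mQ$, each such vector arises from at most $m$ pairs $(\vd,\xi)$. This proves the case $r=1$.

In general, write $\vd=\vd'+r\vd''$ with $\vd'\in\Z_r^{m-1}$ and $\vd''\in\Z_{Q/r}^{m-1}$. Split each $\vi\le_2\vd$ in the same way. Then
\[
j+\deg(\vi)=r\deg(\vi'')+\big(j+\deg(\vi')\big),
\]
where $\vi''\le_2\vd''$ and the last bracket lies in $\Z_{mr}$. Hence $|\Sigma_r(\vd)|\le mr\,|\Sigma_1(\vd'')|$. Sum over the $r^{m-1}$ choices of $\vd'$, and apply the first case with $Q/r$ in place of $Q$.
\end{proof}

\begin{proposition}\label{pr:rank}
The redundancy of the $[m,s,r,q,h]$ directional code is
\[
O_m\left(s^{2m-2}\,r^m\Big(\frac q{rs}\Big)^{\log\lambda_m}\right).
\]
\end{proposition}
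\begin{proof}
Call the left-hand side of~\eqref{eq:checks}, viewed as a function of $(j,\va,\vb)$, the \emph{syndrome} of the family $(g_x)\in W^X$. The redundancy equals the dimension of the space of all syndromes.

The space $W^X$ is spanned by families of the form
\[
g_{(t,\vy)}(\vb)=t^{d_0}\,\vy^{\vd}\,\vb^{\ve},
\]
with $d_0\in\Z_q$, $\vd\in\Z_q^{m-1}$ and $\ve\in\Z_s^{m-1}$. Write $\vd=\vd'+s\vd''$ with $\vd'\in\Z_s^{m-1}$ and $\vd''\in\Z_{q/s}^{m-1}$. The syndrome of this family is
\begin{equation}\label{eq:syndrome}
\sum_{t\in\F_q}\Big[t^{d_0}(\va+t\vb)^{\vd'}\vb^\ve\Big]\,t^{sj}\,(\va+t\vb)^{s\vd''}.
\end{equation}

Substitute $z=t^s$, which is a bijection of $\F_q$. Every function of $t$ is then a linear combination of the powers $z^\mu$ with $\mu\in\Z_q$. So the bracket in~\eqref{eq:syndrome} is a linear combination of functions $\va^{\valpha}\vb^{\vbeta}z^\mu$ with
\[
\valpha\in\Z_s^{m-1},\qquad\vbeta\in\Z_{2s}^{m-1},\qquad\mu\in\Z_q,
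\]
and its coefficients do not depend on $j$. Moreover, $(a_l+tb_l)^s=a_l^s+zb_l^s$. By~\eqref{eq:lucas}, every syndrome therefore lies in the span of the functions $\va^{\valpha}\vb^{\vbeta}\,\Phi_{\mu,\vd''}$, where
\[
\Phi_{\mu,\vd''}(j,\va,\vb)=\sum_{\vi\le_2\vd''}\va^{s(\vd''-\vi)}\,\vb^{s\vi}\sum_{z\in\F_q}z^{\mu+j+\deg(\vi)}.
\]

The inner sum vanishes unless $q-1$ divides its exponent. Thus $\Phi_{\mu,\vd''}$ is identically zero unless $-\mu$ is congruent modulo $q-1$ to an element of $\Sigma_r(\vd'')$. For each $\vd''$ this leaves at most $2|\Sigma_r(\vd'')|$ values of $\mu\in\Z_q$. The redundancy is therefore at most
\[
s^{m-1}(2s)^{m-1}\cdot2\sum_{\vd''\in\Z_{q/s}^{m-1}}|\Sigma_r(\vd'')|.
\]
Lemma~\ref{lem:sums} with $Q=q/s\ge r$ finishes the proof.
\end{proof}

\subsection{Rate and distance of directional codes}
\begin{theorem}\label{th:rate}
The $[m,s,r,q,h]$ directional code has length $\Theta_{m,u}(q^ms^{m-1})$ and rate
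\[
1-O_{m,u}\left(s^{-1}\Big(\frac{q}{rs}\Big)^{-\gamma_m}\right).
\]
Every nonzero codeword has at least $1+rq^{m-1}/2$ nonzero blocks.
\end{theorem}
\begin{proof}
The length is given by Lemma~\ref{lem:inner}. Since $\log\lambda_m=m-\gamma_m$, the bound of Proposition~\ref{pr:rank} equals $O_m\big(q^ms^{m-2}(q/(rs))^{-\gamma_m}\big)$. Dividing by the length gives the rate.

Suppose that $g_x\ne0$. By Lemma~\ref{lem:inner}, $g_x(\vb)\ne0$ for at least $q^{m-1}/2$ directions $\vb$. For each of them, the word $(g_y(\vb))_{y\in L_\vb(x)}$ is nonzero, so it has weight greater than $r$. Hence $L_\vb(x)$ contains at least $r$ nonzero blocks other than $x$. These lines meet only in $x$, and the claim follows.
\end{proof}

\section{PIR codes}\label{s:pir}

\subsection{Preliminaries and prior work}
\begin{defn}[PIR code, \cite{FVY}]
An encoding of $n$ information symbols into $N$ symbols over the same alphabet is a \emph{$k$-PIR code} if, for each information symbol, there are $k$ pairwise disjoint sets of coordinates, each of which determines it.
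\end{defn}

Let $\rP(n,k)$ be the least redundancy $N-n$ of a binary, linear, systematic $k$-PIR code. By interleaving, an upper bound on $\rP$ holds over every alphabet whose size is a power of two. We round $n^\eps$ up to an integer.

\begin{lemma}\label{lem:knownPIR}
For $k=n^\eps$, redundancy $n^{\delta+o(1)}$ is known to be achievable for the following $\delta$.
\begin{enumerate}
\item \emph{Lifted multiplicity codes, large alphabets~\cite{LW,HPPVY}:}
\[
\dLM(\eps,m)=\frac{m-1}{m}+\frac{1-\gamma_m}{m-1}\,\eps,\qquad \eps\le\frac{m-1}m.
\]
\item \emph{Their binary images~\cite{LW,HPPVY}:}\\ $\frac{2m-1}{2m}+\frac{1-2\gamma_m}{2m-2}\eps$, for $\eps\le\frac{m-1}m$.
\item \emph{Array codes, binary~\cite{FVY,AY}:}\\ $\frac12+\eps$, for $\eps<\frac12$.
\item \emph{Wedge-lifted codes, binary~\cite{HKLW}:}\\ $\frac12+\eps\log(2-2^{-a})$, for $\eps=\frac1{2a}$ and an integer $a\ge1$.
\end{enumerate}
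\end{lemma}
The first item is at least as good as the others for every $\eps$.

\subsection{PIR and DRGP codes from directional codes}
We first record how to pass to binary codes of a given dimension.

\begin{lemma}\label{lem:binary}
Suppose that a linear code over $\F_q$ has dimension at least $n$, redundancy $R$ and availability $k$. Then there is a binary linear code of dimension $n$, redundancy $R\log q$ and availability $k$. In particular, $\rP(n,k)\le R\log q$.
\end{lemma}
\begin{proof}
Expand each symbol into $\log q$ bits in a basis of $\F_q$ over $\F_2$. The bits of a recovering set determine every bit of the recovered symbol. Encode the resulting binary linear code systematically, set all but $n$ information bits to zero, and delete those coordinates. Deleting coordinates that are always zero does not affect recovery.
\end{proof}

\begin{theorem}[Availability]\label{th:avail}
In the $[m,s,r,q,h]$ directional code, every symbol has at least $q^{m-1}/h$ disjoint recovering sets, each made of $(h-1)(q-1)$ blocks. Every block has $(q/s)^{m-1}$ disjoint recovering sets.
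\end{theorem}
\begin{proof}
The first claim follows from Lemma~\ref{lem:recover} and~\eqref{eq:kappa}.

For the second we use grids of directions, as in~\cite{AY,HPPVY}. Partition $\F_q$ into $q/s$ sets of size $s$. Their products partition the directions into $(q/s)^{m-1}$ grids $G$. The sets $X(x,G)$ are pairwise disjoint, and the blocks in $X(x,G)$ determine $g_x$ on $G$. Since $g_x$ has degree less than $s$ in each variable, they determine $g_x$.
\end{proof}

For small $k$ we use only some of the slopes of a plane. No linear relations among the checks are needed here.

\begin{theorem}[PIR codes with redundancy near $\sqrt{nk}$]\label{th:sqrt}
There is an absolute constant $C$ such that, for all $n\ge1$ and $k\ge4$,
\[
\rP(n,k)\le\big(\sqrt{nk}+k^2\big)\,2^{C\sqrt{\log k\,\log\log k}}.
\]
In particular, $\rP(n,k)\le\sqrt n\,k^{1/2+o(1)}$ for $k\le n^{1/3}$, where $o(1)\to0$ as $k\to\infty$.
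\end{theorem}
\begin{proof}
Put $u=1+\lceil\sqrt{\log k/\log\log k}\,\rceil$. Let $h\ge4$ be the least power of two with $h^{u-1}\ge k$, and let $q=h^u$. Take the inner code $W(2,q,q,h)$, whose directions are the elements of $\F_q$. We have $q\le4^uk^{1+1/(u-1)}$, and $q/S\le(2u)^u$ by Lemma~\ref{lem:inner}. Therefore
\begin{equation}\label{eq:losses}
q/k,\quad q/S,\quad\log q\ \le\ 2^{O(\sqrt{\log k\,\log\log k})}.
\end{equation}

Let $Q$ be the least power of two with $Q\ge2q$ and $Q^2S\ge2n$. Then $Q\le2q+2\sqrt{2n/S}$. Take $X=\F_Q^2$, and assign distinct slopes in $\F_Q$ to the $q$ directions. Let $\cL_\vb$ consist of the $Q$ affine lines with the slope assigned to $\vb$. Let $r=1$, and let each $C_L$ be the single parity-check code over $\F_q$.

The resulting directional code has length $Q^2S$. Its redundancy is at most the number of lines, which is $qQ\le Q^2S/2$. So its dimension is at least $n$. The line system is simple, so by Lemma~\ref{lem:recover} the availability is at least $q/h\ge k$. Lemma~\ref{lem:binary} now gives
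\[
\rP(n,k)\le qQ\log q\le\Big(2q^2+2\sqrt{2nq}\,\sqrt{q/S}\Big)\log q.
\]
The bound follows from~\eqref{eq:losses}. Finally, $k^2\le\sqrt{nk}$ when $k\le n^{1/3}$.
\end{proof}

For larger $k$ we use Definition~\ref{def:affine} with the following choice of parameters.

\begin{lemma}\label{lem:param}
Fix $m\ge2$, $u\ge3$, and reals $0\le\sigma\le\theta$ with $m\theta+(m-1)\sigma=1$. Given $n$, let $h\ge4$ be the least power of two with $h^{u-2}\ge n^\theta$. Put $q=h^u$ and $s=h^{\lfloor u\sigma/\theta\rfloor}$. Then, as $n\to\infty$,
\begin{align*}
\log_nq&=\theta+O(1/u)+o(1),\\
\log_ns&=\sigma+O(1/u)+o(1),
\end{align*}
and $q^ms^{m-1}/n\to\infty$.
\end{lemma}
\begin{proof}
The two estimates follow from $\log_nh=\theta/(u-2)+o(1)$. Since $\theta\le1/m$, we also have
\[
q^ms^{m-1}\ge h^{u/\theta-(m-1)}\ge n\,h^{2/\theta-m+1}\ge nh.\qedhere
\]
\end{proof}

\begin{theorem}[PIR codes for large $k$]\label{th:pir}
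For $m\ge2$ and $\frac{m-1}{2m-1}\le\eps\le\frac{m-1}{m}$,
\[
\rP(n,n^\eps)\le n^{\dP(\eps,m)+o(1)}.
\]
\end{theorem}
\begin{proof}
Put
\[
\theta=\frac{\eps}{m-1},\qquad\sigma=\frac{m-1-m\eps}{(m-1)^2}.
\]
Then $m\theta+(m-1)\sigma=1$, and the assumption on $\eps$ says exactly that $0\le\sigma\le\theta$. Fix $u\ge3$, choose $h,q,s$ by Lemma~\ref{lem:param}, and take $r=1$.

By Theorem~\ref{th:rate}, the rate is $1-O_{m,u}(q^{-\gamma_m})$, so the dimension exceeds $n$ for large $n$. By Theorem~\ref{th:avail}, the availability is at least $q^{m-1}/h\ge h^{(u-2)(m-1)}\ge n^\eps$. The redundancy is $O_m\big(q^ms^{m-2}(q/s)^{-\gamma_m}\big)$, whose logarithm to base $n$ is at most
\[
1-\sigma-\gamma_m(\theta-\sigma)+O_m(1/u)+o(1).
\]
The main term equals $\dP(\eps,m)$. Apply Lemma~\ref{lem:binary}, and note that $u$ may be taken arbitrarily large.
\end{proof}

By Lemma~\ref{lem:binary}, the binary codes in Theorems~\ref{th:sqrt} and~\ref{th:pir} recover every coordinate in $k$ disjoint ways. That is, they have the DRGP.

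\begin{remark}
We compare with Lemma~\ref{lem:knownPIR}. A direct computation gives
\begin{equation}\label{eq:difference}
\dLM(\eps,m)-\dP(\eps,m)=\frac{(1-m\gamma_m)(m-1-m\eps)}{m(m-1)^2},
\end{equation}
which by~\eqref{eq:gamma} is positive for $\eps<\frac{m-1}m$. Inequality~\eqref{eq:gamma} also gives
\begin{equation}\label{eq:crude}
\dLM(\eps,m)>1-\frac{1-\eps}{m}.
\end{equation}

For $\eps\le1/2$, it follows from~\eqref{eq:crude} that the best earlier exponent is $\dLM(\eps,2)\approx0.5+0.585\eps$. Ours is $0.5+0.5\eps$ on $(0,\frac13]$ and $\dP(\eps,2)\approx0.415+0.755\eps$ on $[\frac13,\frac12]$. This is strictly smaller for $\eps<1/2$.

For $\eps>1/2$, every $m$ allowed in Lemma~\ref{lem:knownPIR} is allowed in Theorem~\ref{th:pir}. So \eqref{eq:difference} gives a strict improvement unless $\eps=\frac{m-1}m$. In that case $\dLM(\eps,m)=1-\gamma_m/m$, while $\dP(\eps,2m)\le1-(2m-1)^{-2}$. The latter is smaller for all $m\ge4$, by the value of $\gamma_4$ and the bound $\gamma_m\le-\log(1-2^{-m})$ for $m\ge5$. Thus ties occur only at $\eps=1/2$ and $\eps=2/3$.

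One further bound should be kept in mind. Shortening a lifted RS code gives the exponent $\eps\log3$ for $\eps>1/2$, and $\frac\eps2\log\lambda_3$ for $\eps>2/3$. These are smaller than both $\dLM$ and $\dP$ on two short intervals, approximately $(0.5,0.563)$ and $(0.667,0.670)$.
\end{remark}

\section{Batch codes}\label{s:batch}

\subsection{Preliminaries and prior work}
\begin{defn}[Batch code, \cite{IKOS}]
An encoding is a \emph{$k$-batch code} if, for every list of $k$ information symbols with repetitions allowed, there are pairwise disjoint sets of coordinates $R_1,\dots,R_k$ such that $R_i$ determines the $i$th symbol of the list.
\end{defn}

Let $\rB(n,k)$ be the least redundancy of a binary, linear, systematic $k$-batch code of dimension $n$. We say that a linear code \emph{serves $k$ requests} if every list of $k$ of its coordinates has pairwise disjoint recovering sets. The proof of Lemma~\ref{lem:binary} shows that such a code over $\F_q$, with dimension at least $n$ and redundancy $R$, gives $\rB(n,k)\le R\log q$.

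\begin{lemma}\label{lem:knownBatch}
For $k=n^\eps$, and allowing any alphabet, redundancy $n^{\delta+o(1)}$ is known to be achievable for the following $\delta$.
\begin{enumerate}
\item \emph{Finite geometries~\cite{PV,PPV}:}\\ $(1+3\eps)/2$, for $\eps<\frac13$.
\item \emph{Bivariate codes~\cite{AY,PPV}:}\\ $\frac34+\frac\eps2$ and $\frac12\log3+\gamma_2\eps$, for $\eps<\frac12$.
\item \emph{Lifted RS codes~\cite{HPPVY}:}\\ $1-\frac{\gamma_m}{m}(m-1-m\eps)$, for $m\ge3$ and $\frac{m-2}m<\eps<\frac{m-1}m$.
\item \emph{Lifted multiplicity codes~\cite{HPPVY}:}\\ $\dLM(\frac{1+\eps}2,m)$, for $m\ge\frac2{1-\eps}$.
\end{enumerate}
\end{lemma}

\subsection{Batch codes from directional codes}
We serve requests greedily, as in~\cite[Section~VI]{HPPVY}. The saving comes from counting collisions between blocks rather than between symbols.

\begin{theorem}\label{th:serve}
The $[m,s,r,q,h]$ directional code serves $k$ requests for every $k\le rq^{m-2}/h^2$.
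\end{theorem}
\begin{proof}
Serve the requests one at a time, giving each at most $(h-1)(q-1)$ whole blocks. Suppose that the symbol $g_x(\vb_0)$ is requested next, and let $U$ be the set of blocks already given out. By~\eqref{eq:kappa},
\[
|U|<khq\le rq^{m-1}/h\le r\kappa.
\]
The $\kappa$ sets $X(x,F)$, where $F$ is a fan at $\vb_0$, are disjoint. So one of them contains fewer than $r$ points of $U$. By Lemma~\ref{lem:recover}, the request can be served by the blocks in $X(x,F)\setminus U$.
\end{proof}

\begin{theorem}[Batch codes for large $k$]\label{th:batch}
For $m\ge3$ and $\frac{m-2}{2m-1}\le\eps<\frac{m-1}m$,
\[
\rB(n,n^\eps)\le n^{\dB(\eps,m)+o(1)}.
\]
\end{theorem}
\begin{proof}
Put
\[
\sigma=\frac{m-1-m\eps}{m^2-m+1},\qquad\theta=\frac{\eps+\sigma}{m-1}.
\]
Then $m\theta+(m-1)\sigma=1$, and the assumption on $\eps$ says exactly that $0<\sigma\le\theta$. Fix $u\ge\max\{3,\theta/\sigma\}$, choose $h,q,s$ by Lemma~\ref{lem:param}, and take $r=q/s$. Since $s\ge h$, we have $r<q$.

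The rate is $1-O_{m,u}(1/s)$, so the dimension exceeds $n$ for large $n$. Note that $\eps/\theta=m-1-\sigma/\theta\ge1$. By Theorem~\ref{th:serve}, the number of requests served is at least
\[
\frac{q^{m-1}}{sh^2}\ge h^{u\eps/\theta-2}\ge h^{(u-2)\eps/\theta}\ge n^\eps .
\]
The redundancy is $O_m(q^ms^{m-2})\le n^{1-\sigma+O_m(1/u)+o(1)}$, and $1-\sigma=\dB(\eps,m)$. Pass to a binary code and let $u$ be arbitrarily large.
\end{proof}

\subsection{Batch codes from random line systems}
For small $k$ we want a system in which any one line meets few of the lines through a given point. This property underlies the batch codes of~\cite{PV,PPV}. Combining it with the inner code saves a factor of about $\sqrt k$.

\begin{lemma}\label{lem:random}
Suppose that there are $q$ directions. Let $Q\ge2$, and let $\Delta$ be an integer with $\Delta!>(qQ)^3$. There is a line system on $qQ^2$ points, with all lines of size $Q$, that has the following property. For every point $x$ and every line $L$, the set $L_\vb(x)\setminus\{x\}$ meets $L$ for at most $\Delta$ directions $\vb$.
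\end{lemma}
\begin{proof}
Choose each $\cL_\vb$ independently and uniformly among the partitions into $qQ$ labelled lines of size $Q$. Fix $x$, a direction $\vb'$ and a label. Condition on $\cL_{\vb'}$, and let $L$ be its line with that label.

For $\vb\ne\vb'$, the sets $L_\vb(x)\setminus\{x\}$ are independent uniform $(Q-1)$-subsets of $X\setminus\{x\}$. Each meets $L$ with probability at most
\[
\frac{Q(Q-1)}{qQ^2-1}\le\frac1q.
\]
The probability that $\Delta$ or more of them meet $L$ is thus at most $\binom q\Delta q^{-\Delta}\le1/\Delta!$. There are $(qQ)^3$ choices of $x$, $\vb'$ and the label. So with positive probability this happens for none of them. Counting $\vb'$ itself adds at most one direction.
\end{proof}

\begin{theorem}[Batch codes with redundancy near $k\sqrt n$]\label{th:batchsmall}
For $0<\eps\le1/2$, we have $\rB(n,n^\eps)\le n^{1/2+\eps+o(1)}$.
\end{theorem}
\begin{proof}
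Let $k=\lceil n^\eps\rceil$ and fix $u\ge4$. Let $h\ge4$ be the least power of two with $h^{u-3}\ge k$, and let $q=h^u$. Take the inner code $W(2,q,q,h)$, so that $S=\Theta_u(q)$. Put
\[
Q=\Big\lceil\max\big\{2q/S,\ \sqrt{2n/(qS)}\big\}\Big\rceil=O_u(1+\sqrt n/q).
\]
Use the line system of Lemma~\ref{lem:random} with $\Delta=O_u(\log n)$, and put a single parity check on each line.

The code has length $qQ^2S$ and redundancy at most $q^2Q\le qQ^2S/2$. So its dimension is at least $n$. Since $\log_nq=\eps+O(1/u)+o(1)$ and $\eps\le1/2$, the redundancy is at most
\[
O_u(q^2+q\sqrt n)\le n^{1/2+\eps+O(1/u)+o(1)}.
\]

Serve $k$ requests one at a time, giving each a set $X(x,F)$. Such a set is covered by $h-1$ lines. When $g_x(\vb_0)$ is requested, fewer than $kh\Delta$ directions $\vb$ are therefore such that $L_\vb(x)\setminus\{x\}$ contains a used block. There are at least $q/h\ge kh^2$ disjoint fans at $\vb_0$, and $h>\Delta$ for large $n$. Hence some fan $F$ contains none of these directions.

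By Lemma~\ref{lem:recover}, the unused blocks $X(x,F)$ serve the request. Pass to a binary code and let $u$ be arbitrarily large.
\end{proof}

\begin{remark}
Theorems~\ref{th:batch} and~\ref{th:batchsmall} improve every item of Lemma~\ref{lem:knownBatch}. The first two items exceed $1/2+\eps$. The third exceeds $\dB(\eps,m)$, because $\gamma_m/m<1/m^2$.

By~\eqref{eq:crude}, the fourth item exceeds $1-\frac{1-\eps}{2m}$. Put $y=m-1-m\eps$, so that $y\ge1$. Then
\[
1-\frac{1-\eps}{2m}=1-\frac{y+1}{2m^2}\ge1-\frac{y}{m^2}>\dB(\eps,m),
\]
and Theorem~\ref{th:batch} applies with this $m$ whenever $\eps\ge1/2$. For $\eps<1/2$, the fourth item exceeds $1-(1-\eps)^2/4$. This is larger than $1/2+\eps$ for $\eps\le2/5$, and larger than $\dB(\eps,3)=(5+3\eps)/7$ for $2/5\le\eps<1/2$.

As $\eps\to1$, our binary batch codes achieve $1-\delta\sim(1-\eps)^2/4$. The earlier value was $(1-\eps)^2/16$ over large alphabets.
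\end{remark}

\section{Locally correctable codes}\label{s:lcc}
We now prove the last item of the main theorem. The algorithm decodes first along lines and then in the direction variable, as in~\cite{KSY}. The difference is that a single fan of directions suffices, whatever the value of $s$.

\begin{theorem}\label{th:lcc}
Suppose that a word differs from a codeword of the $[m,s,r,q,h]$ directional code in at most $\alpha rq^{m-1}$ blocks. Then any symbol of the codeword can be recovered with probability at least $1-8\alpha$ by reading $(h-1)(q-1)$ blocks.
\end{theorem}
\begin{proof}
To recover $g_x(\vb_0)$, choose a uniformly random fan $F$ at $\vb_0$ and read the blocks in $X(x,F)$. Each received block $y$ defines a function $\tilde g_y\in W$ through the information set.

For each $\vb\in F$, let $L=L_\vb(x)$. Decode $(\tilde g_y(\vb))_{y\in L\setminus\{x\}}$ in the code $C_L$ punctured at $x$, and so obtain an estimate of $g_x(\vb)$. The punctured code has distance at least $r$. The estimate is therefore correct unless $L\setminus\{x\}$ contains at least $r/2$ corrupted blocks, in which case we call $\vb$ \emph{spoiled}. Lines through $x$ meet only in $x$, so at most $2\alpha q^{m-1}$ directions are spoiled.

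By Lemma~\ref{lem:inner}, $g_x|_F$ is a word of an RS code of length $h-1$, dimension $h/2$ and distance $h/2$. Decoding the estimates in this code gives $g_x(\vb_0)$ unless $F$ contains at least $h/4$ spoiled directions. The number of such fans is at most $8\alpha q^{m-1}/h\le8\alpha\kappa$.
\end{proof}

\section{Nonlinear codes}\label{s:nonlinear}
The definitions of PIR and batch codes allow nonlinear encodings, while the lower bounds of~\cite{RV,Woo,LWbatch} assume linearity. We show that this assumption cannot be removed. The method is to use a different characteristic for each recovering set. The polynomials are of the kind introduced by Frankl and Wilson~\cite{FW}. Combining them over several fields is an idea of Alon~\cite{Alon}, which Lubetzky and Stav~\cite{LS} applied to index coding.

\begin{theorem}\label{th:nonlinear}
For $n\ge4$ and $k\ge2$, there is a binary systematic $k$-batch code, and hence a $k$-PIR code, with $n$ information bits and redundancy at most
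\[
2^{O((\sqrt{\log n}+k\log k)\log\log n)}.
\]
If $k\log k=o(\log n)$, its redundancy is $n^{o(1)}$.
\end{theorem}
\begin{proof}
We first build a PIR code. Let $\ell=\lceil\log n\rceil$, and index the information bits $x_\vz$ by a set $Z\subseteq\{0,1\}^\ell$. Let $p_1<\dots<p_{k-1}$ be the first $k-1$ primes exceeding $\sqrt\ell$. By Chebyshev's estimates, $p=p_{k-1}=O(\sqrt\ell+k\log k)$.

For each $j\in[k-1]$ and each $A\subseteq[\ell]$ with $|A|<p_j$, append the binary expansion of
\begin{equation}\label{eq:moments}
\sum_{\vz\in Z}x_\vz\prod_{i\in A}z_i\ \bmod p_j .
\end{equation}
The redundancy is at most $R=k\lceil\log p\rceil\sum_{i<p}\binom\ell i$.

Fix $\vy\in Z$. The Hamming distance $\dist(\vz,\vy)$ is an affine function of $\vz\in\{0,1\}^\ell$. So $1-\dist(\vz,\vy)^{p_j-1}$ agrees on $\{0,1\}^\ell$ with a multilinear integer polynomial of degree less than $p_j$. Modulo $p_j$, it is the indicator of the condition $p_j\mid\dist(\vz,\vy)$. The residues~\eqref{eq:moments} with index $j$ therefore determine
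\[
x_\vy+\sum_{\vz\in Z_j}x_\vz\pmod{p_j},
\]
where $Z_j=\{\vz\in Z\setminus\{\vy\}:p_j\mid\dist(\vz,\vy)\}$. Together with the bits indexed by $Z_j$, they determine $x_\vy$.

The sets $Z_j$ are pairwise disjoint, because $1\le\dist(\vz,\vy)\le\ell<p_ip_j$ for $\vz\ne\vy$. Counting the bit $x_\vy$ itself, we have $k$ disjoint sets, each of which determines $x_\vy$.

To obtain a batch code we use perfect hashing. A random map $Z\to[k^2]$ is injective on a given set of at most $k$ indices with probability greater than $1/2$. By a union bound, there is a family of $\lceil k\log n\rceil$ maps such that, for each such set, some member is injective on it. For each map in the family and each of its fibers, append the redundant bits of the above PIR code for that fiber.

Given $k$ requests, choose a map that separates the distinct requested indices. Serve the copies of each index within its own fiber. Different fibers use disjoint information bits and disjoint redundant bits. So we have a $k$-batch code with redundancy at most $k^2\lceil k\log n\rceil R$.

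The first bound follows from $\sum_{i<p}\binom\ell i\le(\ell+1)^p$. If $k\log k=o(\log n)$, then $p=o(\ell)$, and the same sum is $2^{o(\ell)}=n^{o(1)}$.
\end{proof}

For every fixed $k\ge3$, the redundancy is thus $2^{O(\sqrt{\log n}\,\log\log n)}$. Every binary linear $k$-PIR code needs $\Omega(\sqrt n)$~\cite{RV}.

\section{Conclusion}\label{s:conclusion}
Replacing the derivatives of a lifted multiplicity code by a locally decodable function of the direction removes the need for a large alphabet and lowers the redundancy. We leave three questions open.
\begin{enumerate}
\item Is $\sqrt{nk}\,n^{o(1)}$ the least redundancy of a linear $k$-PIR code? We have proved the upper bound for $k\le n^{1/3}$, and we have no matching lower bound. For $k=\sqrt n$, the best exponent is still $\frac12\log3\approx0.792$, rather than $3/4$.
\item For $k=n^\eps\le\sqrt n$, we now know that $\rB(n,k)$ lies between $\Omega(\sqrt{nk})$ and $k\sqrt n\,n^{o(1)}$. Theorem~\ref{th:sqrt} shows that, for $k\le n^{1/3}$, a single symbol requested $k$ times costs no more than the lower bound, up to a factor $k^{o(1)}$. Does the same hold for arbitrary requests?
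\item Can nonlinear codes have redundancy below $\sqrt n$ when $k$ is a small power of $n$? The proof of Theorem~\ref{th:nonlinear} uses one prime for each recovering set and does not reach this range.
\end{enumerate}

\end{document}
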